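# A Short Proof of Rigidity and Delocalization for Random $d$-regular Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be the normalized adjacency matrix of a uniformly random $d$-regular graph on $N$ vertices, where $d\ge3$ is fixed. Huang and Yau showed that, with high probability, (i) every nontrivial eigenvalue of $H$ lies within $N^{-c}$ of its Kesten–McKay location, and (ii) every unit eigenvector has entries at most $(\log N)^C/\sqrt N$. We give a short, self-contained proof of both statements, with the same probability bounds, and of the local law behind them. The proof rests on one resampling statement, which lets us treat the far ends of a set of edges as an independent uniform sample. It uses no high moments of the Green's function, no removal of vertices, and no information on the geometry of the switched graph.

## 1 Introduction and Main Results

### 1.1 Introduction

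Fix $d\ge3$, put $q=d-1$, and draw $\mathcal G$ uniformly from the set $\mathsf G_{N,d}$ of simple $d$-regular graphs on $N$ vertices. Its adjacency matrix $A$ is a basic example of a sparse random matrix with dependent entries. We write $\lambda_1=d/\sqrt q\ge\lambda_2\ge\dots\ge\lambda_N$ for the eigenvalues of $H=A/\sqrt q$. Their empirical distribution tends to the Kesten–McKay law, whose density is
$$\rho_d(x)=\Big(1+\frac1q-\frac{x^2}{d}\Big)^{-1}\frac{\sqrt{[4-x^2]_+}}{2\pi}.$$

Friedman [8] proved Alon's conjecture that $\lambda_2,|\lambda_N|\le2+o(1)$ with high probability, and Bordenave [5] found a second proof. The polynomial method of Chen, Garza-Vargas, Tropp and van Handel [7] gives a short quantitative proof in the permutation model. These methods do not reach the spectral scales needed to bound the entries of individual eigenvectors.

Such scales are the subject of local laws. Bauerschmidt, Knowles and Yau [3] used switchings to prove a local law for growing degrees. Bauerschmidt, Huang and Yau [2] treated the bulk for large fixed degrees. Huang and Yau [13] reached every $d\ge3$ and the whole spectrum, and deduced eigenvalue rigidity and complete delocalization. Their local law is an input to the proof of optimal rigidity and edge universality by Huang, McKenzie and Yau [11]; see also [14]. Recently Huang and Xu [12] proved a local law and delocalization for random lifts, and streamlined the resolvent computations along the way. Both [13] and [12] proceed by proving stability of the Green's function under resampling, followed by concentration.

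In this paper we reprove the main theorems of [13] by a much shorter argument. Beyond textbook facts, we use only Hoeffding's inequality and the fact that the configuration model is simple with probability bounded below.

### 1.2 Statements of main results: eigenvalues

The *excess* of a graph is its number of edges, minus its number of vertices, plus its number of components. The Green's function of a graph $\mathcal K$ is $G(\mathcal K,z)=(A(\mathcal K)/\sqrt q-z)^{-1}$, for $z$ in the upper half-plane $\mathbb C^+$. If $\mathcal K$ has degrees at most $d$, its *tree extension* $\mathrm{TE}(\mathcal K)$ is the $d$-regular graph obtained by attaching an infinite $q$-ary tree for each missing edge.

**Definition 1.1.** An integer $\omega\ge1$ is *admissible* if there is a constant $C$ such that
$$|G_{xy}(\mathrm{TE}(\mathcal K),z)|\le Cq^{-\mathrm{dist}_{\mathcal K}(x,y)/2},\qquad x,y\in\mathcal K,\quad z\in\mathbb C^+,\tag{1.1}$$
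for every finite connected simple graph $\mathcal K$ with degrees at most $d$ and excess at most $\omega$.

The integer $\omega_d$ of [13] is admissible, since (1.1) is contained in the conditions that define it. We check in Remark 2.3 that $\omega=1$ is admissible. From now on we fix an admissible $\omega$ and $0<\mathfrak c<1$, and set $\mathfrak R=(\mathfrak c/4)\log_qN$. A *tree vertex* is a vertex whose radius-$\mathfrak R$ neighborhood is a tree.

**Definition 1.2.** Let $\bar\Omega\subset\mathsf G_{N,d}$ be the set of graphs in which every radius-$\mathfrak R$ neighborhood has excess at most $\omega$, and all but at most $N^{\mathfrak c}$ vertices are tree vertices.

**Theorem 1.3** (Eigenvalue rigidity). *Define $\gamma_i\in[-2,2]$ by $\int_{\gamma_i}^2\rho_d=i/N$. For every $\mathfrak C>0$, a uniformly chosen graph in $\bar\Omega$ satisfies, with probability $1-O(N^{-\mathfrak C})$,*
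$$|\lambda_i-\gamma_i|\lesssim N^{-\mathfrak c/72},\qquad2\le i\le N.$$

**Theorem 1.4** (Extremal eigenvalues). *A uniformly chosen graph in $\mathsf G_{N,d}$ satisfies $\lambda_2,|\lambda_N|\le2+N^{-\mathfrak c/72}$ with probability $1-O(N^{-(1-\mathfrak c)\omega})$.*

For $\mathfrak c>0.72$, the exponent exceeds the value $0.01$ mentioned in [13].

### 1.3 Delocalization of eigenvectors

**Theorem 1.5** (Eigenvector delocalization). *For every $\mathfrak C>0$, with probability $1-O(N^{-\mathfrak C})$, all eigenvectors $v$ of a uniformly chosen graph in $\bar\Omega$ satisfy*
$$\|v\|_\infty\lesssim\frac{(\log N)^{60}}{\sqrt N}\|v\|_2.$$

With $\omega=\omega_d$, these three theorems give Theorems 1.2–1.4 of [13].

### 1.4 Comments on key ideas

Three things make the proof short.

*We work on half-edges.* We replace $G$ by a matrix $T$ indexed by half-edges, which satisfies an exact linear recursion. On the half-edges involved in a switching, the leading part of the perturbation squares to zero. The whole comparison between the original and the switched graph is then one application of the resolvent identity.

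*The switching only has to succeed with probability $1/2$.* In [2, 13], estimates are carried over to the switched graph outside an event of very small probability. This requires an analysis of the switchings that land near each other, near cycles, or on correlated vertices. We draw all conclusions about the original graph. Seen from the switched graph, the old far ends of the switched edges are an independent uniform sample. If the original graph violates the desired estimate, then at least half of its switchings make this sample atypical. Atypical samples are very rare, whatever the switched graph is. So all degenerate switchings can be discarded.

*Sampling replaces fluctuation averaging.* Suppose that the entrywise error is $\theta$. Estimating an average over the graph from $K$ sampled vertices costs $\theta/\sqrt K$, and switching at these vertices costs $K^2\theta^2$. The choice $K\approx\theta^{-2/5}$ gives the self-consistent equation with error about $\theta^{6/5}$. This is small enough to exclude a single outlying eigenvalue.

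Several ingredients come from earlier work.

- Switching the boundary of a ball of radius $O(\log\log N)$, within a continuity argument in $\operatorname{Im}z$, is due to [2].
- The use of a random boundary weight at the spectral edge is from [13]. Up to removing the trivial eigenvalue, our weight $Q$ is that of Huang and Xu [12], who also use the residual of its equation as a control parameter.
- Switchings are treated by finite-rank resolvent formulas in [11, 12]. Sampling and switching boundedly many edges is used in [18] to derive a distributional recursion for the Anderson model.
- The recursion for $T$ is a variant of the Ihara–Bass formula [1] and of the scattering formalism on graphs [19].
- The factor-two comparison of probabilities is in the spirit of McKay's switching counts [17] and of Vapnik–Chervonenkis symmetrization [20].

### 1.5 Some notations

Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $d,\mathfrak c,\omega$, and $N$ is always large. For matrices, $O(\cdot)$ is meant entrywise and $\|\cdot\|$ is the operator norm. An event is *negligible* if its probability is $O_{\mathfrak C}(N^{-\mathfrak C})$ for every $\mathfrak C$, uniformly in all parameters. We set
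$$L=\log N,\qquad r=\lfloor\mathfrak R/3\rfloor,\qquad\xi=N^{-\mathfrak c/24}\asymp q^{-r/2},\qquad u_*=q^{-1/2}e^{1/L}.$$
The subgraph induced on the vertices within distance $s$ of a set $\mathbb X$ is denoted $\mathcal B_s(\mathbb X)$.

For $z\in\mathbb C^+$ let $\eta=\operatorname{Im}z$, $\kappa=\big||\operatorname{Re}z|-2\big|$, $G=(H-z)^{-1}$ and $m_N=N^{-1}\operatorname{Tr}G$. Let $m_{sc}$ be the root of $1+zm+m^2=0$ in the unit disc. The Stieltjes transform of $\rho_d$ is
$$m_d=\frac1{-z-dm_{sc}/q}=\frac{m_{sc}}{1-m_{sc}^2/q}.$$

We use Hoeffding's inequality [10] in the following form. If $X_1,\dots,X_k$ are independent complex random variables with $|X_i|\le B$, then
$$\mathbb P\Big(\Big|\sum_i(X_i-\mathbb EX_i)\Big|\ge tB\sqrt k\Big)\le4e^{-t^2/4}.$$

## 2 Tree-like Graphs

In this section we introduce the configuration model, estimate sums over non-backtracking walks, and define the matrix $T$. The elementary proofs of Proposition 2.1 and Lemma 2.2 are given in Appendix A.

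### 2.1 Graphs and matchings

Give each vertex $d$ half-edges, so that there are $n=Nd$ in all. Write $[a]$ for the vertex of the half-edge $a$. We identify a perfect matching $a\mapsto\bar a$ of the half-edges with its symmetric permutation matrix $J$. Put $U_{ax}=\mathbf 1([a]=x)$ and $M=UU^\top-I$. Then $J^2=I$ and $U^\top U=dI$, and $A=U^\top JU$ is the adjacency matrix of a $d$-regular multigraph.

From now on $\mathbb P$ is the uniform measure on matchings. The multigraph is simple with probability tending to $e^{-(d^2-1)/4}$, and conditionally on this it is uniform on $\mathsf G_{N,d}$ [4].

**Proposition 2.1.** *With probability $1-O(N^{-(1-\mathfrak c)\omega})$, all radius-$\mathfrak R$ neighborhoods have excess at most $\omega$. Outside a negligible event, all but at most $N^{2\mathfrak c/3}$ vertices are tree vertices.*

Let $\Omega$ be the set of matchings whose graph lies in $\bar\Omega$ and has at most $N^{2/3}$ non-tree vertices. By Proposition 2.1, $\mathbb P(\bar\Omega)\gtrsim1$ and $\bar\Omega\setminus\Omega$ is negligible. Moreover, a uniform element of $\mathsf G_{N,d}$ lies in $\bar\Omega$ with probability $1-O(N^{-(1-\mathfrak c)\omega})$. *It therefore suffices to prove the bounds of Theorems 1.3–1.5 for all $J\in\Omega$ outside a negligible event.*

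For $J\in\Omega$ and $2s+1\le\mathfrak R$, each component of $\mathcal B_s(\{x,y\})$ lies in a ball of radius $\mathfrak R$. Hence it has excess at most $\omega$.

### 2.2 Non-backtracking walks

All walks in this paper are non-backtracking, and $|w|$ is the length of the walk $w$. In a simple $d$-regular graph, finite or infinite, let the matrix $A_k$ count walks of length $k$. The relations $A^2=A_2+d$ and $AA_k=A_{k+1}+qA_{k-1}$ for $k\ge2$ give the classical identity $(1-uA+qu^2)\sum_ku^kA_k=1-u^2$. For $|z|\ge2d$ we have $|m_{sc}|\le1/(2q)$, so we may take $u=-m_{sc}/\sqrt q$ and obtain
$$G_{xy}(z)=m_d\sum_{w:x\to y}\big(-m_{sc}/\sqrt q\big)^{|w|}.\tag{2.1}$$
For such $z$, the walks longer than $r$ contribute $O(\xi/|z|)$.

A walk in $\mathrm{TE}(\mathcal K)$ between two vertices of $\mathcal K$ never leaves $\mathcal K$. The next lemma is the only place where admissibility is used.

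**Lemma 2.2.** *Let $\mathcal K$ be as in Definition 1.1, and let $x,y\in\mathcal K$. Then*
$$\sum_{w:x\to y}(1+|w|)u_*^{|w|}\lesssim1.$$
*For $0\le t\le L$, the sum of $u_*^{|w|}$ over the walks $w:x\to y$ that visit two vertices at distance at least $t$ is $O(q^{-t/2})$.*

By analytic continuation, (2.1) therefore holds for $\mathrm{TE}(\mathcal K)$ and $x,y\in\mathcal K$ on all of $\mathbb C^+$.

**Remark 2.3.** In a connected graph with at most one cycle, two vertices are joined by at most two walks of each length. The series (2.1) for its tree extension then converges on $\mathbb C^+$ and satisfies (1.1). Thus $\omega=1$ is admissible.

### 2.3 The Green's function on half-edges

Let $z\in\mathbb C^+$ and $|u|\le u_*$, so that $|1-u^2|\asymp1$. Put
$$\zeta=\sqrt q\,z,\qquad\Gamma=(\zeta-A)^{-1}=-G/\sqrt q,\qquad Z=I-uJ.$$
Assuming $\zeta\ne du$, we define a symmetric matrix and a scalar by
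$$T=\frac{ZU\Gamma U^\top Z-uZ}{1-u^2},\qquad\delta=\frac{1-u^2}{\zeta-du}-u=\frac{1-\zeta u+qu^2}{\zeta-du}.\tag{2.2}$$
Note that $\delta=0$ when $u=-m_{sc}/\sqrt q$. Since $(I+uJ)Z=1-u^2$, the Green's function is recovered from
$$(1-u^2)U\Gamma U^\top=(I+uJ)T(I+uJ)+u(I+uJ).\tag{2.3}$$

**Lemma 2.4.** *Let $Y=uM+\delta UU^\top$. Let $J,\tilde J$ be arbitrary matchings, and let $T,\tilde T$ be the corresponding matrices at the same $z$ and $u$. Then*
$$T=Y+YJT,\qquad\tilde T-T=T(\tilde J-J)\tilde T.\tag{2.4}$$

*Proof.* Put $X=I+(J-u)U\Gamma U^\top$. Since $JZ=J-u$, we have $(1-u^2)(I+JT)=XZ$. Also
$$U^\top X=\big(I+(A-du)\Gamma\big)U^\top=(\zeta-du)\Gamma U^\top.$$
As $Y=(u+\delta)UU^\top-u$, this gives
$$YX=(1-u^2)U\Gamma U^\top-uX=ZU\Gamma U^\top-u.$$
Multiplying by $Z$ on the right proves the first identity. By this identity and its transpose, $(I+TJ)Y(I+\tilde J\tilde T)$ equals both $(I+TJ)\tilde T$ and $T(I+\tilde J\tilde T)$. This proves the second. ∎

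When $\delta=0$, iterating (2.4) gives the formal series $\sum_{k\ge0}u^{k+1}M(JM)^k$. We approximate $T$ by the local part of this series.

Let $J\in\Omega$. The step *along* $a$ goes from $[a]$ to $[\bar a]$. A walk from $[a]$ to $[b]$ *connects $a$ to $b$* if it remains non-backtracking when preceded by the step along $\bar a$ and followed by the step along $b$. The entry $(M(JM)^k)_{ab}$ counts such walks of length $k$. Call a walk *local* if any two of its vertices are within distance $r$ in $\mathcal G$. Define
$$P_{ab}=\sum_{\substack{w\text{ local}\\ w\text{ connects }a\text{ to }b}}u^{|w|+1},\qquad\mathcal E=T-P,\qquad\Lambda=\max_{a,b}|\mathcal E_{ab}|.$$

**Lemma 2.5.** *Let $J\in\Omega$ and $|u|\le u_*$.*

*(i) The matrix $P$ is symmetric, its entries and their $u$-derivatives are $O(1)$, and $P=uM+uMJP+O(\xi)$.*

*(ii) If $\mathrm{dist}([a],[b])>r$, then $P_{ab}=0$. If $[a]=[b]$ is a tree vertex, then $P_{aa}=P_{\bar ab}=P_{\bar a\bar b}=0$.*

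*Proof.* Symmetry follows by reversing walks. The bounds follow from Lemma 2.2 in $\mathcal B_{r+1}([a])$. The entry $(uM+uMJP)_{ab}$ sums over the walks connecting $a$ to $b$ that have length zero, or become local when their first vertex is removed. All local walks are among them. The others stay in $\mathcal B_{r+1}([a])$ and contribute $O(\xi)$, by Lemma 2.2 with $t=r$.

The first claim in (ii) is immediate. In the second, a nonzero entry would produce a walk of positive length from $[a]$ to itself inside the tree $\mathcal B_{r+1}([a])$. ∎

## 3 Local Resampling

In this section we prove the resampling statement on which everything else rests. We work in the spectral domain
$$\mathbf D=\{z:\ |\operatorname{Re}z|\le2d,\ \ L^{120}/N\le\eta\le2d\}.$$

**Definition 3.1.** A triple $(z,u,\theta)$ is *allowed* if
$$z\in\mathbf D,\qquad|u|\le u_*,\qquad\xi\le\theta\le L^{-40},\qquad|\delta|\le\theta.$$
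For such a triple let $\Omega(z,u,\theta)=\{J\in\Omega:\Lambda\le2\theta\}$. Given $J\in\Omega$, a set $\mathsf F$ of half-edges with set of partners $\bar{\mathsf F}$ is *separated* if $\mathsf F\cap\bar{\mathsf F}=\emptyset$ and $P_{ab}=0$ for all $a\in\bar{\mathsf F}$, $b\in\mathsf F\cup\bar{\mathsf F}$.

**Proposition 3.2.** *Fix an allowed triple and $1\le K\lesssim\theta^{-2/5}$. Let $J_0$ be a partial matching with $O(K)$ pairs, and let $\mathsf F$ be a set of $O(K)$ half-edges that it leaves unmatched. Let $J$ be uniform among the matchings extending $J_0$. One can construct, jointly with $J$, a symmetric matrix $\hat T$ and half-edges $(s_f)_{f\in\mathsf F}$ with the following properties.*

*(i) The entries of $\hat T$ are bounded by $3\theta$. The $s_f$ are independent, uniform over all $n$ half-edges, and independent of $\hat T$.*

*(ii) Given any $J\in\Omega(z,u,\theta)$ for which $\mathsf F$ is separated, with conditional probability at least $1/2$,*
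$$\max_{f,f'\in\mathsf F}\big|\hat T_{s_fs_{f'}}-\mathcal E_{\bar f\bar f'}\big|+\frac1n\sum_a\big|\hat T_{aa}-T_{aa}\big|+\frac1{n^2}\sum_{a,b}\big|\hat T_{ab}-T_{ab}\big|\lesssim K^2\theta^2.\tag{3.1}$$

*Proof.* Choose half-edges $(h_f)_{f\in\mathsf F}$ uniformly, independently of each other and of $J$. If they are distinct, lie outside $\mathsf F$ and are unmatched by $J_0$, let $\pi$ be the product of the transpositions $(f\ h_f)$. Otherwise let $\pi$ be the identity. Define
$$\tilde J=\pi J\pi,\qquad s_f=\tilde J(h_f),\qquad\hat T_{ab}=\tilde T_{ab}\,\mathbf 1(|\tilde T_{ab}|\le3\theta).$$
Bars continue to denote partners in $J$. For each value of $(h_f)$, the matching $\tilde J$ is a uniform extension of $J_0$. So $\tilde J$ is independent of $(h_f)$, and given $\tilde J$ the $s_f$ are independent and uniform. This proves (i).

Now fix $J$ as in (ii), and note that $K\lesssim N^{1/60}$ and $q^r\le N^{1/12}$. With probability $1-O(KN^{-1/3}+K^2q^r/N)\ge1/2$, the vertices $[h_f]$ are tree vertices, do not meet $J_0$, and are at distance more than $r+2$ from each other and from the vertices of $\mathsf F$. We show that (3.1) holds in this case.

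The matching $\tilde J$ replaces the pairs $\{f,\bar f\},\{h_f,\bar h_f\}$ by $\{h_f,\bar f\},\{f,\bar h_f\}$. In particular $s_f=\bar f$. Let $\mathsf S$ be the set of all these half-edges. The matrix $V=\tilde J-J$ is supported on $\mathsf S\times\mathsf S$, has norm at most $2$, and vanishes on $\mathsf F\times\mathsf F$. By separation and Lemma 2.5(ii), the block $P_{\mathsf{SS}}$ vanishes outside $\mathsf F\times\mathsf F$. Therefore
$$P_{\mathsf{SS}}VP_{\mathsf{SS}}=0,\qquad(I-P_{\mathsf{SS}}V)^{-1}=I+P_{\mathsf{SS}}V.$$
This inverse has norm $O(K)$. Since $\|\mathcal E_{\mathsf{SS}}\|\lesssim K\theta$ and $K^2\theta=o(1)$, a Neumann series gives $\|(I-T_{\mathsf{SS}}V)^{-1}\|\lesssim K$. Solving the second identity in (2.4), we get
$$\tilde T_{ab}-T_{ab}=T_{a\mathsf S}\,V(I-T_{\mathsf{SS}}V)^{-1}\,T_{\mathsf Sb}.$$

Suppose that $P_{a\mathsf S}=0$, $P_{b\mathsf S}=0$ and $P_{ab}=0$. The two outer vectors then have Euclidean norm $O(\sqrt K\theta)$, so the right side is $O(K^2\theta^2)=o(\theta)$. Also $T_{ab}=\mathcal E_{ab}$ has modulus at most $2\theta$. Hence
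$$\hat T_{ab}=\tilde T_{ab}=T_{ab}+O(K^2\theta^2).$$
By separation, this applies to all $a,b\in\bar{\mathsf F}$. By Lemma 2.5(ii), it applies to all but a fraction $O(Kq^r/N+N^{-1/3})\le\theta^2$ of the pairs $(a,b)$, and likewise of the pairs $(a,a)$. On the remaining pairs $T$ and $\hat T$ are $O(1)$. This proves (3.1). ∎

We use the proposition as follows. Let $\mathcal A$ be a set of matchings as in (ii). Let $\mathcal N$ be an event that must occur whenever $J\in\mathcal A$ and (3.1) holds. Then
$$\mathbb P(J\in\mathcal A)\le2\,\mathbb P(\mathcal N).\tag{3.2}$$
If $\mathcal N$ depends only on $\hat T$ and $(s_f)$, its probability can be bounded using (i) alone.

## 4 Local Law and Delocalization of Eigenvectors

In this section we derive the following local law from two propositions, which are proved in Sections 5 and 6. It has the same form as [13, Theorem 4.2]. Set
$$\varepsilon(z)=L^{22}\Big(\xi+\sqrt{\frac{\operatorname{Im}m_d}{N\eta}}+\frac1{(N\eta)^{2/3}}\Big).$$

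**Theorem 4.1.** *Outside a negligible event, every $J\in\Omega$ satisfies*
$$|m_N-m_d|+\max_{x,y}\big|G_{xy}(z)-G_{xy}(\mathrm{TE}(\mathcal B_r(\{x,y\})),z)\big|\lesssim\frac{\varepsilon}{\sqrt{\kappa+\eta+\varepsilon}}$$
*for all $z$ with $\eta\ge L^{120}/N$.*

### 4.1 Notations and definitions

We remove the trivial eigenvalue from $m_N$, and define the weight $Q=Q(z)$ by
$$g(z):=\frac1{N-1}\sum_{i\ge2}\frac1{\lambda_i-z}=\frac1{-z-dQ/q}.$$
For $u=-Q/\sqrt q$ we have
$$\zeta-du=-\frac{\sqrt q}{g},\qquad\delta=-\frac g{\sqrt q}\,(1+zQ+Q^2).\tag{4.1}$$
The mean square of the entries of $G$ is
$$\Psi^2:=\frac1{N^2}\sum_{x,y}|G_{xy}|^2=\frac1{N^2}\sum_i\frac1{|\lambda_i-z|^2}\le\frac{\operatorname{Im}g}{N\eta}+\frac1{(N\eta)^2}.\tag{4.2}$$
It decreases with $\eta$, and $\Psi\gtrsim1/N$ on $\mathbf D$. Finally, we compare the far ends of two edges at a common vertex with two arbitrary half-edges:
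$$\Sigma:=\frac1{nq}\sum_{a\ne b,\ [a]=[b]}T_{\bar a\bar b}-\frac1{n^2}\sum_{a,b}T_{ab}.$$
By the next lemma, $\Sigma\approx0$ is the self-consistent equation $1+zQ+Q^2\approx0$.

**Lemma 4.2.** *Let $J\in\Omega$, $z\in\mathbf D$ and $u=-Q/\sqrt q$. If $|u|\le u_*$ and $|\delta|\le1$, then*
$$|g|\asymp1,\qquad(1-u^2)\Sigma=-\delta/q+O(1/N),\qquad(1-u^2)\,n^{-1}\operatorname{Tr}T=\delta+O(\Psi).$$

*Proof.* The number $\zeta-du=(1-u^2)/(u+\delta)$ is bounded above and away from zero, so $|g|\asymp1$.

Let $\langle\cdot\rangle$ be the normalized trace on the orthogonal complement of the constant vector, and put $A_u=A-du$. By (4.1), $(\zeta-du)\langle\Gamma\rangle=1$. Using $\Gamma A_u=(\zeta-du)\Gamma-I$ and $\operatorname{Tr}A=0$, we find
$$(1-u^2)\langle\Gamma\rangle=u+\delta,\qquad\langle\Gamma A_u\rangle=0,\qquad\langle\Gamma A_u^2\rangle=-\langle A_u\rangle=du+O(1/N).$$
Moreover $\operatorname{Tr}Z=n$, $\operatorname{Tr}(JMJZ)=0$, and
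$$U^\top Z^2U=d(1-u^2)-2uA_u,\qquad U^\top ZJMJZU=A_u^2-U^\top Z^2U.$$
On the constant vector these two matrices act as $d(1-u)^2$ and $dq(1-u)^2$. With $\tau=(1-u)^2/(N(\zeta-d))$, definition (2.2) therefore gives
$$\begin{aligned}(1-u^2)\,n^{-1}\operatorname{Tr}T&=\delta+\tau+O(1/N),\\(1-u^2)(nq)^{-1}\operatorname{Tr}(JMJT)&=-\delta/q+\tau+O(1/N),\\(1-u^2)\,n^{-2}\textstyle\sum_{a,b}T_{ab}&=\tau+O(1/N).\end{aligned}$$
The difference of the last two lines is $(1-u^2)\Sigma$, and $|\tau|\lesssim\Psi$ by (4.2). ∎

### 4.2 Two key propositions

In both statements $(z,u,\theta)$ is a deterministic allowed triple.

**Proposition 4.3.** *Outside a negligible event, every $J\in\Omega(z,u,\theta)$ satisfies*
$$|\Sigma|\lesssim L\theta^{6/5}.\tag{4.3}$$

**Proposition 4.4.** *Outside a negligible event, every $J\in\Omega(z,u,\theta)$ satisfies*
$$\Lambda\lesssim\theta/L+|n^{-1}\operatorname{Tr}T|+L^6|\delta|+L^{16}(\Psi+\xi).\tag{4.4}$$

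We need these estimates for random $u$ and $\theta$. Take a union bound over a maximal $N^{-5}$-separated set of allowed triples, which has polynomial size. The entries of $T$ and $P$, and the number $\Psi$, are $O(N^2)$-Lipschitz in $(z,u)$. So is $\delta$ on the allowed set, where $|\zeta-du|\gtrsim1$. If $\Lambda\le\theta$ at an allowed triple, then $J\in\Omega(z',u',\theta')$ at the nearest point of the net, and the conclusions transfer back.

Thus there is a set $\Omega'\subset\Omega$, with $\Omega\setminus\Omega'$ negligible, on which *(4.3) and (4.4) hold for all allowed triples with $\Lambda\le\theta$.* The rest of this section, and Section 7, are deterministic.

### 4.3 Proof of Theorems 4.1 and 1.5

From here to the end of the section, $u=-Q(z)/\sqrt q$. We put $\varphi=L^{16}(\Psi+\xi)$.

**Proposition 4.5.** *For $J\in\Omega'$ and $z\in\mathbf D$ we have $|u|\le u_*$, $|g|\lesssim1$, $\Lambda\lesssim\varphi\lesssim L^{-44}$, and*
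$$|Q-m_{sc}|+|g-m_d|\lesssim\frac{L\varphi^{6/5}}{\sqrt{\kappa+\eta+L\varphi^{6/5}}}.\tag{4.5}$$

*Proof.* Call $z$ *regular* if $|Q-m_{sc}|\le1/L$, which implies $|u|\le u_*$, and if
$$\Theta:=\max\{\Lambda,|\delta|,\xi\}\le L^{-40}.$$

*Initial estimate.* Let $\eta=2d$. By (2.1), $G_{xx}=m_d+O(\xi)$ at tree vertices. Hence $g=m_d+O(\xi)$, $Q=m_{sc}+O(\xi)$ and $\delta=O(\xi)$. The matrices $Y$ and $uM$ then have norm at most $q^{-1/2}$, and $\|Y-uM\|\lesssim\xi$. By (2.4),
$$T=\sum_kY(JY)^k=\sum_ku^{k+1}M(JM)^k+O(\xi)=P+O(\xi).$$
So $z$ is regular.

*Improvement.* If $z$ is regular, the triple $(z,u,\Theta)$ is allowed. Lemma 4.2 and (4.3) give $|\delta|\lesssim L\Theta^{6/5}\le L^{-7}\Theta$. Lemma 4.2 and (4.4) then give $\Theta\lesssim\Theta/L+\varphi$. Since $|g|\asymp1$, we conclude from (4.1) and (4.2) that
$$\Theta\lesssim\varphi\lesssim L^{-44},\qquad|1+zQ+Q^2|\lesssim L\varphi^{6/5}.\tag{4.6}$$

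*Choice of the root.* Suppose that the whole vertical segment from $z$ up to height $2d$ is regular. Since $\varphi$ decreases with $\eta$, on this segment we have
$$|Q-m_{sc}|\,|Q-1/m_{sc}|\le\beta:=CL\varphi(z)^{6/5}.$$
The squared distance between the two roots is $|z^2-4|\asymp\kappa+\eta$, and it increases with $\eta$.

If $|z^2-4|\le4\beta$, then $Q(z)$ is within $\sqrt\beta$ of one root, and so within $3\sqrt\beta$ of $m_{sc}$. Otherwise $Q$ is nowhere on the segment equidistant from the roots. It is closer to $m_{sc}$ at the top, hence also at $z$, and $|Q-m_{sc}|\le2\beta/|z^2-4|^{1/2}$. Since $g-m_d=(d/q)\,g\,m_d\,(Q-m_{sc})$, we obtain (4.5) in both cases.

*Continuity.* Regularity is a closed condition. By (4.5) and (4.6), both inequalities defining it are strict at the lower end of any regular segment that starts at height $2d$. Hence all of $\mathbf D$ is regular, and the proposition follows. ∎

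*Proof of Theorem 4.1.* For $|z|\ge2d$ the left side is $O(\xi/|z|)$ by (2.1), which suffices. So let $z\in\mathbf D$ and $J\in\Omega'$. As $L\varphi^{6/5}\le\varphi$, the bounds (4.2) and (4.5) give
$$\Psi^2\lesssim\frac{\operatorname{Im}m_d+\sqrt\varphi}{N\eta}+\frac1{(N\eta)^2}.$$
Inserting this in the definition of $\varphi$ yields $\varphi\lesssim\varepsilon$. The right side of (4.5) is therefore $O(\varepsilon/\sqrt{\kappa+\eta+\varepsilon})$. Since $|m_N-g|\le2/(N\eta)$, the estimate for $m_N$ follows.

Next choose $a,b$ with $[a]=x$ and $[b]=y$. Replace $T$ by $P$ in (2.3), at a cost $O(\Lambda)$. The $(a,b)$ entry of the right side becomes
$$P_{ab}+uP_{\bar ab}+uP_{a\bar b}+u^2P_{\bar a\bar b}+u\mathbf 1(a=b)+u^2\mathbf 1(\bar a=b).$$
This is a sum of $u^{|w|+1}$ over distinct walks from $x$ to $y$, sorted by whether the first step is along $a$ and whether the last is along $\bar b$. Every local walk appears, and the others stay in $\mathcal B_{r+2}(x)$. By Lemma 2.2,
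$$G_{xy}=\frac Q{1-u^2}\sum_{w:x\to y\text{ local}}u^{|w|}+O(\Lambda+\xi).$$
By the same lemma, replacing $Q$ by $m_{sc}$ throughout costs $O(|Q-m_{sc}|)$, and adding the nonlocal walks in $\mathcal B_r(\{x,y\})$ costs $O(\xi)$. The result is the series (2.1) for the tree extension. ∎

*Proof of Theorem 1.5.* Let $J\in\Omega'$, $Hv=\lambda v$ and $\eta=L^{120}/N$. By Proposition 4.5 and (2.3), the entries of $G$ are bounded on $\mathbf D$. Hence
$$|v_x|^2\le\eta\operatorname{Im}G_{xx}(\lambda+\mathrm i\eta)\,\|v\|_2^2\lesssim\eta\,\|v\|_2^2.\qquad∎$$

## 5 Proof of Proposition 4.3: The Self-consistent Equation

Let $K=\lceil\theta^{-2/5}\rceil$, so that $\theta/\sqrt K$ and $K^2\theta^2$ are both $O(\theta^{6/5})$. Independently of $J$, choose $K$ independent uniform ordered pairs $(f_i,f_i')$ of distinct half-edges at a common vertex. Given these pairs, apply Proposition 3.2 with $J_0$ empty and $\mathsf F=\{f_i,f_i':i\le K\}$.

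Fix $J\in\Omega(z,u,\theta)$. With probability at least $1/2$, the pairs have both of the following properties.

- Their vertices are tree vertices at mutual distances more than $r+2$. In particular the pairs are disjoint, and $\mathsf F$ is separated by Lemma 2.5(ii).
- The average $K^{-1}\sum_i\mathcal E_{\bar f_i\bar f_i'}$ is within $4\theta/\sqrt K$ of its mean.

Indeed, the first fails with probability $o(1)$, and the second with probability at most $1/4$ by Chebyshev's inequality. By Lemma 2.5, the mean differs from the first term of $\Sigma$ by $O(N^{-1/3})$.

Combining this with (3.1), we find that with conditional probability at least $1/4$ the pairs are disjoint and
$$\Sigma=\hat\Sigma+O(\theta^{6/5}),\qquad\hat\Sigma:=\frac1K\sum_{i\le K}\hat T_{s_{f_i}s_{f_i'}}-\frac1{n^2}\sum_{a,b}\hat T_{ab}.$$
Consequently, for a large constant $C$,
$$\mathbb P\big(J\in\Omega(z,u,\theta),\ |\Sigma|>CL\theta^{6/5}\big)\le4\,\mathbb P\big(\text{the pairs are disjoint},\ |\hat\Sigma|>L\theta/\sqrt K\big).$$
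Given $\hat T$ and disjoint pairs, $\hat\Sigma$ is a centered average of $K$ independent variables bounded by $3\theta$. By Hoeffding's inequality, the right side is at most $16e^{-L^2/36}$. ∎

## 6 Proof of Proposition 4.4: Improved Green's Function Estimates

By a union bound, it suffices to estimate one entry $\mathcal E_{ab}$. We first write it as a sum over the boundary of a neighborhood, and then resample that boundary.

Choose $\ell$ with $K:=q^\ell\asymp L^4$. Reveal all edges having an endpoint at distance less than $\ell$ from $\{[a],[b]\}$. They form a graph $\mathcal T$ and a partial matching $J_0$, which we also view as a matrix. We condition on $J_0$, so that $J$ is a uniform extension of it. We may assume that some extension lies in $\Omega$. Then $\mathcal T$ has at most two components, each of excess at most $\omega$.

Let $\partial\mathcal T$ be the set of half-edges at vertices of $\mathcal T$ that $J_0$ leaves unmatched. There are $O(K)$ of them, all at distance $\ell$ from $\{[a],[b]\}$.

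### 6.1 Boundary of a neighborhood

**Lemma 6.1.** *For $J\in\Omega$, there is a set $\mathsf X_0$ with $|\mathsf X_0|\le4\omega+4$ such that $\partial\mathcal T\setminus\mathsf X_0$ is separated.*

*Proof.* Let $\mathsf X_0$ consist of those $f\in\partial\mathcal T$ for which some walk starts along $f$, stays within distance $r+1$ of $\mathcal T$, and ends at a vertex of $\mathcal T$. Let $f,f'\in\partial\mathcal T$. If $\bar f=f'$, then $f\in\mathsf X_0$. If a local walk connects $\bar f$ to $f'$ or to $\bar f'$, prepend the step along $f$, and in the second case append the step along $\bar f'$. This again shows $f\in\mathsf X_0$. So $\partial\mathcal T\setminus\mathsf X_0$ is separated.

Add to $\mathcal T$ one such walk for each $f\in\mathsf X_0$. Every new vertex has degree at least two. Counting the ends of the new edges shows that the number of edges minus the number of vertices increases by at least $|\mathsf X_0|/2$. This quantity was at least $-2$. It is now at most $2\omega$, because the new graph lies in $\mathcal B_{\ell+r+1}(\{[a],[b]\})$. ∎

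**Lemma 6.2.** *There are weights $p_f,p_f'=O(K^{-1/2})$, determined by $J_0$ and $u$, with the following property. For all $J\in\Omega(z,u,\theta)$ and all $\mathsf X\subset\partial\mathcal T$ with $|\mathsf X|\le3L$,*
$$\mathcal E_{ab}=\sum_{f,f'\in\partial\mathcal T\setminus\mathsf X}p_fp'_{f'}\,\mathcal E_{\bar f\bar f'}+O\big(\theta/L+L^6(|\delta|+\xi)\big).\tag{6.1}$$

*Proof.* Let $P^0=\sum_{k\ge0}u^{k+1}M(J_0M)^k$, and put $p_f=P^0_{af}$ and $p'_f=P^0_{bf}$. By Lemma 2.2 in $\mathcal T$, the series converges, its entries are $O(1)$, and $p_f,p'_f=O(q^{-\ell/2})$. Rows $a$ and $b$ of $P^0$ are supported on the $O(K)$ half-edges at vertices of $\mathcal T$.

Write $\beta=|\delta|+\xi$. Subtracting Lemma 2.5(i) from the first identity in (2.4) gives $\mathcal E=uMJ\mathcal E+O(\beta)$, that is,
$$(I-uMJ_0)\mathcal E=uM(J-J_0)\mathcal E+O(\beta).$$
Multiply by $(I-uMJ_0)^{-1}=I+P^0J_0$. For every half-edge $c$ we obtain
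$$\mathcal E_{ac}=\sum_{f\in\partial\mathcal T}p_f\,\mathcal E_{\bar fc}+O(K\beta),\qquad\mathcal E_{bc}=\sum_{f\in\partial\mathcal T}p'_f\,\mathcal E_{\bar fc}+O(K\beta).$$
Let $y_c=\sum_{f\in\partial\mathcal T\setminus\mathsf X}p_f\,\mathcal E_{\bar fc}$. Since $|\mathsf X|K^{-1/2}\lesssim1/L$, the first expansion gives
$$y_c=\mathcal E_{ac}+O(\theta/L+K\beta)=O(\theta+K\beta).$$
The second expansion and the symmetry of $\mathcal E$ give
$$y_b=\sum_{f'\in\partial\mathcal T}p'_{f'}\,y_{\bar f'}+O(K^{3/2}\beta).$$
Dropping the terms $f'\in\mathsf X$ costs $O((\theta+K\beta)/L)$, and (6.1) follows. ∎

### 6.2 Concentration

There are $K^{O(1)}$ possible sets $\mathsf X_0$ in Lemma 6.1. By another union bound, we may fix one and consider only those $J$ for which $\mathsf F=\partial\mathcal T\setminus\mathsf X_0$ is separated. Apply Proposition 3.2 to $J_0$ and $\mathsf F$, and put $\mu=n^{-2}\sum_{c,c'}|\hat T_{cc'}|$.

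Outside a negligible event, the sample $(s_f)$ has the following two properties.

(a) $\big|\sum_{f\in\mathsf F}p_fp'_f\,(\hat T_{s_fs_f}-n^{-1}\operatorname{Tr}\hat T)\big|\le\theta/L$.

(b) There is $\mathsf X_1\subset\mathsf F$ with $|\mathsf X_1|\le2L$ such that $|\hat T_{s_fs_{f'}}|\le K^3\mu$ for all distinct $f,f'\in\mathsf F\setminus\mathsf X_1$.

To see this, condition on $\hat T$. The sum in (a) has $O(K)$ independent centered terms of size $O(\theta/K)$. By Hoeffding's inequality, (a) fails with probability $O(e^{-cL^2})$ for some $c>0$.

For (b), call a pair $\{f,f'\}$ *large* if $|\hat T_{s_fs_{f'}}|>K^3\mu$. By Markov's inequality this has probability at most $K^{-3}$, and disjoint pairs are independent. So the probability that there are $\lceil L\rceil$ disjoint large pairs is at most $(|\mathsf F|^2K^{-3})^{L}\le L^{-L}$. If there are not, let $\mathsf X_1$ be the union of a maximal family of disjoint large pairs.

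By (3.2), it remains to show that (a), (b) and (3.1) together imply the desired bound on $\mathcal E_{ab}$. By (2.2) and Cauchy–Schwarz, $n^{-2}\sum_{c,c'}|T_{cc'}|\lesssim\Psi$. Hence (3.1) gives $\mu\lesssim\Psi+K^2\theta^2$.

Now use (6.1) with $\mathsf X=\mathsf X_0\cup\mathsf X_1$. By (a) and (3.1), the terms with $f=f'$ sum to
$$O\big(|n^{-1}\operatorname{Tr}T|+\theta/L+L\theta/K+K^2\theta^2\big),$$
where $L\theta/K$ accounts for the indices in $\mathsf X_1$. Since $\sum_{f,f'}|p_fp'_{f'}|\lesssim K$, property (b) and (3.1) bound the terms with $f\ne f'$ by
$$O\big(K(K^3\mu+K^2\theta^2)\big)=O(K^4\Psi+K^6\theta^2).$$
Finally $K^4\asymp L^{16}$ and $K^6\theta^2\lesssim\theta/L$. This proves (4.4). ∎

## 7 Eigenvalue Rigidity

In this section we deduce Theorems 1.3 and 1.4 from Proposition 4.5. Let $J\in\Omega'$, and note that $\xi^{1/3}=N^{-\mathfrak c/72}$.

*Proof of Theorem 1.4.* Suppose that $|\lambda_i|\ge2+\xi^{1/3}$ for some $i\ge2$. Take $z=\lambda_i+\mathrm i\eta\in\mathbf D$ with $\eta=1/(N\xi)$, and let $t=\operatorname{Im}g(z)$.

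The eigenvalue $\lambda_i$ alone gives $t\ge\xi$. By (4.2), $\Psi^2\le2\xi t$, so $\varphi\lesssim L^{16}\sqrt{\xi t}$. Since $\kappa\ge\xi^{1/3}$, we also have $\operatorname{Im}m_d\le\eta/\kappa^2=o(\xi)$. Now (4.5) and $t\ge\xi$ yield
$$t\lesssim o(\xi)+L^{21}(\xi t)^{3/5}\xi^{-1/6}\le o(t)+L^{21}\xi^{1/30}\,t=o(t),$$
a contradiction. Hence $\lambda_2,|\lambda_N|\le2+\xi^{1/3}$ on $\Omega'$. The probability bound follows from the reduction in Section 2.1. ∎

*Proof of Theorem 1.3.* Take $\eta=\xi$. Then $\Psi\lesssim(N\xi)^{-1/2}\le\xi$, so $L\varphi^{6/5}\lesssim\xi$. By (4.5),
$$|m_N-m_d|\lesssim\xi^{1/2}\qquad\text{for }|\operatorname{Re}z|\le2d.$$
As functions of $\operatorname{Re}z$, the quantities $\pi^{-1}\operatorname{Im}m_N$ and $\pi^{-1}\operatorname{Im}m_d$ are the densities of the empirical law and of $\rho_d$, convolved with the Cauchy law of scale $\xi$. Each convolution has mass $O(\xi)$ outside $[-2d,2d]$. Their distribution functions thus differ by $O(\xi^{1/2})$.

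The Cauchy law has mass $O(\xi^{1/2})$ outside $[-\xi^{1/2},\xi^{1/2}]$, and $\rho_d$ is bounded. So the distribution functions before convolution also differ by $O(\xi^{1/2})$. It follows that
$$\Big|\int_{\lambda_i}^{\gamma_i}\rho_d(x)\,\mathrm dx\Big|\lesssim\xi^{1/2}.$$
A subinterval of $[-2,2]$ of length $s$ has $\rho_d$-mass $\gtrsim s^{3/2}$. Hence the point of $[-2,2]$ nearest to $\lambda_i$ is within $O(\xi^{1/3})$ of $\gamma_i$. For $i\ge2$, that point is within $\xi^{1/3}$ of $\lambda_i$ by the preceding proof. ∎

## Appendix A Proof of Estimates in Section 2

*Proof of Proposition 2.1.* We use the standard exploration argument, as in [2, 15]. Reveal $\mathcal B_{\mathfrak R}(x)$ by pairing half-edges one at a time in breadth-first order. This takes at most $k=O(N^{\mathfrak c/4})$ steps. Call a step a *collision* if it reaches a vertex seen before. Given the past, this has probability $O(k/N)$, and the excess is at most the number of collisions. So some neighborhood has excess above $\omega$ with probability at most
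$$O\big(N(k^2/N)^{\omega+1}\big)=O\big(N^{-\omega+\mathfrak c(\omega+1)/2}\big)=O\big(N^{-(1-\mathfrak c)\omega}\big).$$

Let $X$ be the number of non-tree vertices, and fix an integer $p$. Explore in turn from $p$ independent uniform vertices. Each is a tree vertex unless it was seen earlier or its exploration has a collision. Given the past, this exception has probability $O_p(k^2/N)$. Hence $\mathbb EX^p=O_p(N^{p\mathfrak c/2})$, and $\mathbb P(X>N^{2\mathfrak c/3})=O_p(N^{-p\mathfrak c/6})$. ∎

*Proof of Lemma 2.2.* Repeatedly delete leaves of $\mathcal K$ other than $x$ and $y$. This changes neither the walks from $x$ to $y$ nor the distances between the remaining vertices. A breadth-first spanning tree from any vertex omits at most $\omega$ edges, and so now has at most $2\omega+2$ leaves. Thus every sphere in $\mathcal K$ has at most $2\omega+2$ vertices.

For $v,v'\in\mathcal K$, the series $\sum_{w:v\to v'}u^{|w|}$ is generated by a finite transfer matrix on directed edges. It is therefore a rational function of $u$ with real coefficients. By (2.1) and analytic continuation, its value at $u=-m_{sc}(z)/\sqrt q$ is $G_{vv'}(\mathrm{TE}(\mathcal K),z)/m_d(z)$. These points fill the lower half of the disc $|u|<q^{-1/2}$, and $|m_d|\asymp|u|$ there. By (1.1) and conjugation, the function has no pole in the closed disc. So the series converges at $u=q^{-1/2}$, and its value $W_{vv'}$ there is $O(q^{-\mathrm{dist}(v,v')/2})$. Since spheres have bounded size,
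$$\sum_{v':\,\mathrm{dist}(v,v')\ge t}W_{vv'}\lesssim q^{-t/2}.\tag{A.1}$$

Cut a walk from $x$ to $y$ at two vertices at distance at least $t$. By (A.1), the sum of $q^{-|w|/2}$ over such walks is at most
$$\sum_{v,v':\,\mathrm{dist}(v,v')\ge t}W_{xv}W_{vv'}W_{v'y}\lesssim q^{-t/2}.\tag{A.2}$$

It remains to pass from $q^{-1/2}$ to $u_*$. Let $\sigma_k(v)$ be $q^{-k/2}$ times the number of walks of length $k$ from $v$, and let $\sigma_k=\max_v\sigma_k(v)$. By (A.1), $\sum_k\sigma_k(v)\le C$. Summing the inequality $\sigma_k(v)\le\sigma_j(v)\sigma_{k-j}$ over $0\le j\le k$ gives $\sigma_k\le C^2/(k+1)$. As $\sigma_k$ is submultiplicative, $\sigma_k\lesssim e^{-ck}$ for a constant $c>0$. This proves the first assertion.

It also shows that, for a large constant $C'$, the walks longer than $C'L$ contribute $O(q^{-L})$ to the sum of $u_*^{|w|}$. For the other walks $u_*^{|w|}\le e^{C'}q^{-|w|/2}$, and (A.2) gives the second assertion. ∎
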